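# One determinant for shifted topological recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Belliard, Bouchard, Kramer and Nelson on shifted $(r,s)$ Airy ideals, shifted topological recursion, quantum curves and determinantal formulas. We construct the partition function directly from the differential equation. The $\mathcal W$-constraints then say that certain rows of one determinant are divisible by $x$.

## 1. Known results and what is new

Borot, Bouchard, Chidambaram, Creutzig and Noshchenko [BBCCN] proved that topological recursion on the curve $x=z^r$, $y=z^{s-r}$ is symmetric exactly when $r\equiv\pm1\pmod s$. Bouchard and Eynard [BE] derived quantum curves from the recursion. Belliard, Bouchard, Kramer and Nelson [BBKN] extended the theory to non-zero highest weights, called *shifts*. Their main result has four parts:

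- **(A)** The shifted $\mathcal W$-constraints generate an Airy ideal (their Theorem 2.27 and Proposition 2.29).
- **(B)** The shifted loop equations have a unique symmetric solution with the projection property, given by a shifted recursion (Theorem 3.20).
- **(C)** Its wave function satisfies an explicit quantum curve (Theorem 4.17).
- **(D)** Its correlators are the determinantal amplitudes of the associated connection (Theorem 5.30).

Their proof combines three separate arguments. Parts (A) and (B) use left ideals and twisted modules of $\mathcal W(\mathfrak{gl}_r)$, together with the Kontsevich–Soibelman existence theorem [KS]. Part (C) adapts the long calculation of [BE]. Part (D) adapts the topological type theory of [BEM1], with a case-by-case pole count and a double induction.

I know of no other proof of the full result. Yang and Zhou [YZ] obtain $\mathcal W$-constraints of type $s=1$ from the Gelfand–Dickey hierarchy. Bouchard, Chidambaram, Giacchetto and Shadrin [BCGS] derive constraints from determinantal formulas; these agree with the present ones, for particular shifts, when $s=1$ or $s=r-1$. Hock and Shadrin [HS] rederive many quantum curves from symplectic duality. Borot, Bouchard and Datta [BBD] extend the $\mathcal W$-algebra construction to partial Airy ideals.

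**What is new is the proof.** We prove (A)–(D), including deformed curves, from the single identity (15). The solution is explicit, so symmetry is automatic and (C) and (D) take a few lines each. The Airy property follows because the ideal is the annihilator of this solution. We use only determinants, symmetric polynomials and formal power series. The auxiliary results of [BBKN] are neither used nor reproved. We also prove directly that no other shifts are possible.

Several ingredients are borrowed, although all are proved here.

- The kernel (10) comes from Bergère and Eynard [BeE].
- Identity (15) is a bordered variant of the determinantal loop equations of [BEM2].
- Lemmas 2 and 3 are elementary forms of standard facts about KP tau functions in Miwa variables [M, Z].
- Bounding minors by counting Jordan blocks is familiar from the parabolic Hitchin map [BK]. The blocks themselves appear in [BBKN].
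- The passage from constraints to a residue formula, and deformation by conjugation, follow the ideas of [BBCCN, BKS].

## 2. Statement

Fix $r\ge2$ and $1\le s\le r+1$ with $r\equiv\pm1\pmod s$. Put
$$x=z^r,\quad \theta=x\frac{d}{dx},\quad \zeta=e^{2\pi \mathrm i/r},\quad \mathfrak f(z)=\{\zeta^az\}_{0\le a<r},\quad d_j=\lfloor sj/r\rfloor .$$
The *shifts* are series $S_i=\sum_{m\ge1}S_{i,m}\hbar^m$ for $1\le i\le r$. They are *consistent* if $s=1$, or if $r\equiv1\pmod s$ and $S_2=\dots=S_r=0$, or if they all vanish.

A *curve* consists of formal or convergent series
$$\omega_{0,1}=Y(z)\frac{dx}{x},\qquad \eta=\sum_{k\ge1}\eta_kz^{k-1}dz,\qquad \omega_{0,2}=\Big(\frac1{(z-w)^2}+\sum_{k,l\ge1}\beta_{kl}z^{k-1}w^{l-1}\Big)dz\,dw,$$
where $Y=\sum_{k\ge\min(r,s)}Y_kz^k$, $Y_s\ne0$ and $\beta_{kl}=\beta_{lk}$. The *standard curve* has $Y=z^s$, $\eta=0$ and $\beta=0$. Define $\xi_k(w)=w^{-k-1}dw+(\text{holomorphic})$ by the expansion $\omega_{0,2}(z,w)=\sum_{k\ge1}d(z^k)\,\xi_k(w)$ at $z=0$.

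**Constraints.** Take variables $t_1,t_2,\dots$, write $\partial_k=\partial/\partial t_k$, and set
$$J_+(z)=\omega_{0,1}+\hbar\eta+S_1\frac{dz}z+\hbar\sum_kt_k\,d(z^k),\qquad \nabla(z)=\sum_k\xi_k(z)\partial_k,\qquad J=J_++\hbar\nabla .$$
For a set $I=\{z_1,\dots,z_n\}$ of distinct points, the *Wick product* $J(I)$ is the coefficient of $\epsilon_1\cdots\epsilon_n$ in
$$\exp\Big(\hbar^2\sum_{a<b}\epsilon_a\epsilon_b\,\omega_{0,2}(z_a,z_b)+\sum_a\epsilon_aJ_+(z_a)\Big)\exp\Big(\hbar\sum_a\epsilon_a\nabla(z_a)\Big).\tag{1}$$
Define $H^i(x)=\sum_kH^i_kx^{-k}$ by
$$H^i(x)\,(dx/x)^i=\sum_{I\subset\mathfrak f(z),\ |I|=i}J(I).$$
The $H^i_k$ are the $\mathcal W(\mathfrak{gl}_r)$ modes of [BBKN]. The constraints are
$$(H^i(x)-S_i)\,Z=O(x^{d_{i-1}+1}),\qquad 1\le i\le r.\tag{W}$$
A *solution* is a series $Z=e^F$ satisfying (W), where $F=\sum_{m\ge0}\hbar^mF_m$, each $F_m\in\mathbb C[t]$ vanishes at $t=0$, and $F_0$ is linear. Its correlators $\omega_{g,n}$ are defined by
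$$\Omega(z_1,\dots,z_n)=\nabla(z_1)\cdots\nabla(z_n)F+\delta_{n,1}\frac{J_+}{\hbar}+\delta_{n,2}\,\omega_{0,2},\qquad \Omega|_{t=0}=\sum_{g\in\frac12\mathbb Z}\hbar^{2g-2+n}\omega_{g,n}.\tag{2}$$
Taylor's formula applied to (1) gives a sum over set partitions:
$$Z^{-1}J(I)Z=\hbar^{|I|}\sum_{\pi\vdash I}\ \prod_{B\in\pi}\Omega(B).\tag{3}$$

**Airy ideals.** Let $\mathcal D$ be the algebra of series $\sum_{m\ge0}\hbar^m\sum_\alpha q_{m,\alpha}(t)\partial^\alpha$, where the $q_{m,\alpha}$ are polynomials of degree at most $m-|\alpha|$. A family in $\mathcal D$ is *bounded* if each $\hbar^m\partial^\alpha$ occurs in only finitely many members. The left ideal it generates consists of all its $\mathcal D$-linear combinations, including infinite ones.

An *Airy ideal* is a left ideal $\mathcal I$ with $[\mathcal I,\mathcal I]\subset\hbar^2\mathcal I$ that is generated by a bounded family $\hbar\partial_k+\hbar p_k(t)+O(\hbar^2)$, $k\ge1$, with $\deg p_k\le1$.

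**Loop equations.** Consider symmetric forms $\omega_{g,n}$, $g\in\frac12\mathbb N$, with the given $\omega_{0,1}$ and $\omega_{0,2}$. They have the *projection property* if, for all other $(g,n)$,
$$\omega_{g,n}-\delta_{n,1}\big(S_{1,2g}\,dz/z+\delta_{g,1/2}\,\eta\big)$$
is a finite linear combination of products $\xi_{k_1}(z_1)\cdots\xi_{k_n}(z_n)$. For $w=(w_1,\dots,w_n)$ put
$$\mathcal W_g(I;w)=\sum\prod_{B\in\pi}\omega_{g_B,|B|+|w_B|}(B,w_B).$$
The sum is over $\pi\vdash I$, decompositions $w=\bigsqcup_B w_B$, and genera with $\sum_B(g_B-1)=g-|I|$. Let $\mathcal W'_g$ omit the terms containing $\omega_{0,1}$. The *shifted loop equations* are
$$\sum_{I\subset\mathfrak f(z),\,|I|=i}\mathcal W_g(I;w)=\big(\delta_{n,0}S_{i,2g}+O(x^{d_{i-1}+1})\big)(dx/x)^i.\tag{4}$$
For $z\in I\subset\mathfrak f(z)$ and $0\le i\le r$, put
$$\Delta_I=\prod_{z'\in I\setminus\{z\}}\big(\omega_{0,1}(z')-\omega_{0,1}(z)\big),\qquad \rho_i=\frac{(dx/x)^i\,(-\omega_{0,1}(z))^{r-i}}{\Delta_{\mathfrak f(z)}}.$$

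**The connection.** Let $E_{jk}$ be the matrix units, with indices modulo $r$. The system of [BBKN] is
$$\hbar\theta\Psi=A(x)\Psi,\qquad A=\sum_{j=0}^{r-1}\Big(x^{d_{j+1}-d_j}E_{j,j+1}+(-1)^jS_{j+1}x^{-d_j}E_{j,0}\Big).\tag{5}$$
A WKB solution is $\Psi=\hat U\exp(\hbar^{-1}\int\hat\Lambda\,dx/x)$, where $\hat U$ is invertible and $\hat\Lambda$ is diagonal over $\mathbb C(z)[[\hbar]]$. Put $M(z)=\Psi e\Psi^{-1}$, where $e$ is the diagonal matrix unit belonging to the eigenvalue $z^s$ of $A|_{\hbar=0}$.

**Theorem.** *Let the shifts be consistent.*

**(A)** *On every curve there is a unique solution $Z$, and $\omega_{g,n}=0$ for $g<0$. The operators $H^i_k-\delta_{k,0}S_i$ with $k\ge-d_{i-1}$ generate an Airy ideal, which is the annihilator of $Z$.*

**(B)** *The $\omega_{g,n}$ are the unique symmetric solution of (4) with the projection property. For $2g-1+n>0$,*
$$\omega_{g,n+1}(w_0,w)=\delta_{n,0}S_{1,2g}\frac{dw_0}{w_0}-\operatorname*{Res}_{z=0}\Big(\int_0^z\omega_{0,2}(\cdot,w_0)\Big)\Bigg(\sum_{\{z\}\subsetneq I\subset\mathfrak f(z)}\frac{\mathcal W'_g(I;w)}{\Delta_I}-\delta_{n,0}\sum_{i=1}^rS_{i,2g}\,\rho_i\Bigg).\tag{6}$$

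**(C)** *On the standard curve, let*
$$\psi=\exp\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\int_\infty^z\!\cdots\!\int_\infty^z\Big(\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}\Big),$$
*where divergent additive constants are discarded. With $D_{r+1-i}=x^{d_{i-1}-d_i}\hbar\theta$,*
$$\Big(D_1\cdots D_r+\sum_{i=1}^r(-1)^iS_i\,D_1\cdots D_{r-i}\,x^{-d_i}-1\Big)\psi=0.\tag{7}$$

**(D)** *On the standard curve, $\sum_g\hbar^{2g-2+n}\omega_{g,n}$ equals $\hbar^{-1}\operatorname{Tr}(MA)\,dx/x$ for $n=1$. For $n\ge2$ it equals*
$$(-1)^{n-1}\sum_{n\text{-cycles }\sigma}\frac{\operatorname{Tr}\big(M(z_1)M(z_{\sigma(1)})\cdots M(z_{\sigma^{n-1}(1)})\big)}{\prod_a(x_{\sigma(a)}-x_a)}\prod_adx_a.\tag{8}$$

*Conversely, if (W) has a solution on the standard curve, then the shifts are consistent.*

**Comparison with [BBKN].** Their exponents are $\lfloor\alpha_{r-i}\rfloor=r-s-i+d_i$, which turns their formulas into (5) and (7). When all shifts vanish they also allow the blocks of $A$ to be reordered. This is conjugation by a constant permutation matrix and does not affect (D). Three details of their printed statements need adjusting.

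1. The constraint $i=1$ forces $J$ to have residue $S_1$, whereas [BBKN] sets $J_0=0$. This accounts for our terms $S_{1,2g}\,dz/z$.
2. Equation (4) forces the polar part of $\omega_{1/2,1}$ to be that of $\sum_iS_{i,1}\rho_i$. On the standard curve $\rho_i=(-1)^{i-1}z^{-s(i-1)}dz/z$, which gives their formula. They use that formula on deformed curves too. The difference arises only for $s=1$, and is an invertible triangular change of the constants $S_{i,1}$. These constants enter (6) only through $\omega_{1/2,1}$, so all their initial data are covered.
3. The differences in (8) are oriented as in their Cauchy kernel. Their Definition 5.11 prints the opposite orientation, which introduces a sign $(-1)^n$.

## 3. The solution on the standard curve

### 3.1. The kernel

Let $\mathfrak m=\hbar z^{-1}\mathbb C[z^{-1}][[\hbar]]$ and $\nu_j=sj-rd_j$. Since $r$ and $s$ are coprime, $\nu_0,\dots,\nu_{r-1}$ is a permutation of $0,\dots,r-1$.

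**Lemma 1.** *There are a column vector $\phi=(z^{\nu_j}f_j)_{0\le j<r}$ and a scalar $\lambda$ such that $\hbar\theta\phi=(A-\lambda)\phi$, with $f_0=1$, $f_j\in1+\mathfrak m$ and*
$$\kappa:=\lambda+\hbar\frac{r-1}{2r}\ \in\ z^s+\frac{S_1}r+\mathfrak m.$$

*Proof.* With $f_r=f_0=1$, the equations read
$$z^s(f_{j+1}-f_j)=(\hbar\theta+\hbar\nu_j/r+\lambda-z^s)f_j-(-1)^jS_{j+1}z^{-sj}.$$
At order $\hbar^m$, $m\ge1$, the right side is $[\hbar^m]\lambda$ plus a polynomial in $z^{-1}$ known from lower orders. The left sides sum to zero, which determines $[\hbar^m]\lambda\in\mathbb C[z^{-1}]$. The equations then determine $[\hbar^m]f_j\in z^{-s}\mathbb C[z^{-1}]$. The constant term of their sum gives $r[z^0]\lambda+\hbar(r-1)/2=S_1$. ∎

Let $U$ be the matrix with columns $\phi(\zeta^az)$. It is $\operatorname{diag}(z^{\nu_j})$ times a matrix congruent modulo $\mathfrak m$ to the Fourier matrix $(\zeta^{a\nu_j})$. So $U$ is invertible, and row $0$ of $U^{-1}$ has the form $\phi^*(z)=(r^{-1}z^{-\nu_j}f^*_j)_j$ with $f_j^*\in1+\mathfrak m$. We have
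$$\phi^*(z)\,\phi(\zeta^az)=\delta_{a,0},\tag{9}$$
so the rows of $U^{-1}$ are the $\phi^*(\zeta^az)$. Define
$$K(u,v)=\frac{rv^{r-1}\phi^*(v)\phi(u)}{u^r-v^r}=\frac1{u-v}+\frac{\sum_ju^{\nu_j}v^{r-1-\nu_j}\big(f_j(u)f_j^*(v)-1\big)}{u^r-v^r}.\tag{10}$$
At each order in $\hbar$, the last numerator is a Laurent polynomial of degree at most $r-1$ in each variable. By (9) it vanishes on every line $u=\zeta^av$. This gives the first of the following statements, and $f_0=1$ gives the second:
$$K-\frac1{u-v}\in\frac{\hbar}{uv}\,\mathbb C[u^{-1},v^{-1}][[\hbar]],\qquad \lim_{v\to\infty}(u-v)K(u,v)=1.\tag{11}$$

Write $K(v,v)$ for the value of $K-1/(u-v)$ at $u=v$. For $z_a=\zeta^az$ we claim that
$$\frac{\hbar z_a}rK(z_b,z_a)+\delta_{ab}\,\kappa(z_a)=\phi^*(z_a)A(x)\phi(z_b).\tag{12}$$
Indeed, at $u=z_b+\epsilon$, Lemma 1 and (9) give
$$\frac{\hbar z_a}rK(u,z_a)=\frac{\hbar x\,\delta_{ab}}{u^r-x}+\phi^*(z_a)\big(A-\lambda(z_b)\big)\phi(z_b)+O(\epsilon),$$
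and the constant term of $x/(u^r-x)$ in $\epsilon$ is $-(r-1)/2r$.

### 3.2. The partition function

For $u=(u_1,\dots,u_N)$ and $v=(v_1,\dots,v_N)$, put $t_k(u,v)=\frac1k\sum_p(v_p^{-k}-u_p^{-k})$. A polynomial in $t$ is determined by its values at these points, as $N$ varies. Recall Cauchy's determinant
$$C_N=\det\frac1{u_q-v_p}=\prod_p\frac1{u_p-v_p}\prod_{p<q}\frac{(u_p-u_q)(v_p-v_q)}{(u_p-v_q)(v_p-u_q)}.$$

**Lemma 2.** *There is $\tau\in1+\hbar\,\mathbb C[t][[\hbar]]$ such that, for all $N\ge0$,*
$$\det\big(K(u_q,v_p)\big)_{p,q\le N}=C_N\,\tau(t(u,v)).\tag{13}$$

*Proof.* Let $\tau_N=\det K/C_N$, and use the variables $\bar u=1/u$, $\bar v=1/v$. By (11), at each order in $\hbar$, the kernel $uvK$ differs from $1/(\bar v-\bar u)$ by a polynomial. Its determinant, multiplied by $\prod_{p,q}(\bar v_p-\bar u_q)$, is therefore polynomial and alternating in each set of variables. Dividing by the two Vandermonde determinants shows that $[\hbar^m]\tau_N$ is a polynomial, symmetric in each set.

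Its degree is bounded independently of $N$, because at most $m$ factors in a term of the determinant differ from the Cauchy kernel. Comparing residues at $\bar u_N=\bar v_N$ shows that $\tau_N$ restricts there to $\tau_{N-1}$.

Hence the $[\hbar^m]\tau_N$ are all given by one polynomial $T(\mathbf a,\mathbf b)$ in the power sums $\mathbf a$ of the $\bar u_p$ and $\mathbf b$ of the $\bar v_p$. The restriction property gives $T(\mathbf a+\mathbf c,\mathbf b+\mathbf c)=T(\mathbf a,\mathbf b)$ whenever $\mathbf c$ is the sequence of power sums of a finite list. Finitely many power sums can be prescribed arbitrarily, so this holds for all $\mathbf c$. Thus $T$ depends only on $\mathbf b-\mathbf a$. ∎

Write $\kappa=z^s+S_1/r+(\hbar/r)\sum_{k\ge1}L_kz^{-k}$, and define
$$L=\sum_kL_kt_k,\qquad Z=e^L\tau .$$
Then $\log Z$ has the form required of a solution. It remains to verify (W).

**Lemma 3.** *For distinct points $I=\{z_1,\dots,z_n\}$,*
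$$C_N\,\big(e^{-L}J(I)Z\big)\big|_{t=t(u,v)}=\det\begin{pmatrix}\frac{\hbar z_a}rK(z_b,z_a)+\delta_{ab}\kappa(z_a)&\frac{\hbar z_a}rK(u_q,z_a)\\[2pt] K(z_b,v_p)&K(u_q,v_p)\end{pmatrix}\prod_a\frac{dx_a}{x_a}.\tag{14}$$

*Proof.* Add the $n$ pairs $(u,v)=(z_a+\epsilon_a,z_a)$ to (13), and take the constant term in every $\epsilon_a$. On the left only column $a$ depends on $\epsilon_a$. So we get the determinant of $K$ with the regularized values $K(z_a,z_a)$ on the diagonal.

On the right, $C_{N+n}$ contains the factor $\prod_a\epsilon_a^{-1}$. We therefore need the coefficient of $\epsilon_1\cdots\epsilon_n$ in the remaining factors. Modulo the $\epsilon_a^2$:

- the cross-ratio of two new pairs is $1+\epsilon_a\epsilon_b/(z_a-z_b)^2$;
- the cross-ratios of pair $a$ with the old pairs multiply to
$$1+\epsilon_a\sum_p\Big(\frac1{z_a-u_p}-\frac1{z_a-v_p}\Big)=1+\epsilon_a\sum_kkt_kz_a^{k-1};$$
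- the argument of $\tau$ becomes $t_k+\sum_a\epsilon_az_a^{-k-1}$.

Multiply by $\prod_a\hbar\,dz_a$ and compare with (1). The result is $C_N$ times the Wick product of the currents $\hbar\sum_k(kt_kz^{k-1}+z^{-k-1}\partial_k)\,dz$, applied to $\tau$.

By multilinearity, adding scalars to these currents adds them to the diagonal of the matrix. Adding $\kappa\,dx/x$ gives the current $e^{-L}Je^L$, and hence (14). ∎

### 3.3. The determinant

Take $I=\mathfrak f(z)$ in (14), and add a further scalar $\mu\,dx/x$ to each current. By (12), the upper left block becomes $U^{-1}(\mu+A)U$. Conjugating the matrix by $U\oplus\mathrm{Id}_N$ gives
$$\boxed{\ C_N\sum_{i=0}^r\mu^{r-i}\big(e^{-L}H^i(x)Z\big)\big|_{t=t(u,v)}=\det\begin{pmatrix}\mu+A(x)&\dfrac{\hbar x\,\phi(u_q)}{u_q^r-x}\\[8pt] \dfrac{rv_p^{r-1}\phi^*(v_p)}{x-v_p^r}&K(u_q,v_p)\end{pmatrix}.\ }\tag{15}$$

**Proposition 4.** *$Z$ satisfies (W).*

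*Proof.* Consistency gives $d_j=0$ whenever $S_{j+1}\neq0$. So every entry in (15) is regular at $x=0$, and the upper right block is divisible by $x$.

If $s=1$, then $A(0)$ is a companion matrix. The determinant at $x=0$ is $(\mu^r+\sum_iS_i\mu^{r-i})\,C_N\tau$, which is (W).

Let $s\ge2$. Divide $\{0,\dots,r-1\}$ into $s$ *blocks* according to the value of $d_j$. The first $\ell$ blocks contain $\lceil \ell r/s\rceil$ indices. The block sizes are therefore
$$(r'+1,r',\dots,r')\ \text{ if } r=r's+1,\qquad (r',\dots,r',r'-1)\ \text{ if } r=r's-1.$$
These sequences are non-increasing, so *any* $\ell$ blocks contain at most $\lceil \ell r/s\rceil$ indices. Also,
$$i\le\lceil \ell r/s\rceil\iff \ell\ge d_{i-1}+1.\tag{16}$$

The coefficient of $\mu^{r-i}$ in (15) is a sum of principal minors. Each is formed from an $i$-element set $X\subset\{0,\dots,r-1\}$ and all $N$ border indices.

In each block that $X$ meets, take the largest element $j$ of $X$. The entry $x^{d_{j+1}-d_j}$ in row $j$ is either absent from the minor or divisible by $x$. So *row $j$ of the minor is divisible by $x$*, unless $j=0$ and $S_1\ne0$. Outside this exception, a minor meeting $\ell$ blocks is $O(x^\ell)$, and hence $O(x^{d_{i-1}+1})$ by (16).

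In the exceptional case $r=r's+1$, and $X$ meets the first block only in $0$. If $X=\{0\}$, the minor is $S_1C_N\tau+O(x)$, which supplies the shift in (W). Otherwise $X$ meets $\ell\ge1$ other blocks, so the minor is $O(x^\ell)$. Since $i\le1+\ell r'=\lceil\ell r/s\rceil$, (16) applies again. ∎

## 4. Proof of (C) and (D)

We use the solution just constructed. Its uniqueness is proved in Section 5.

**The quantum curve.** We have $\int_\infty^z\xi_k=-z^{-k}/k$. The $(0,2)$ integrand is $d_{z_1}d_{z_2}\log\frac{z_1-z_2}{x_1-x_2}$, and it contributes $x'(z)^{-1/2}$ to $\psi$. Hence, up to a constant factor,
$$\psi=z^{S_1/\hbar-(r-1)/2}\,e^{rz^s/s\hbar}\,Z|_{t_k=-z^{-k}/k}.$$
Take $N=1$, $u=z$ and $v\to\infty$ in (13). By (11), $\tau=1$ at $t_k=-z^{-k}/k$. The definition of $L$ now gives $\hbar\theta\log\psi=\lambda$.

So the vector $\psi\phi$ solves (5). Its entries $\psi_j$, with $\psi_r=\psi_0=\psi$, satisfy
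$$\psi_i=D_{r+1-i}\,\psi_{i-1}+(-1)^iS_ix^{-d_i}\psi\qquad(1\le i\le r).$$
Successive substitution gives (7). ∎

**The amplitudes.** First, $M=\phi\phi^*$ for every WKB solution. To see this, order the eigenvalues as in $\Lambda=\operatorname{diag}\lambda(\zeta^az)$. Then $V=U^{-1}\hat U$ satisfies $\hbar\theta V=\Lambda V-V\hat\Lambda$. The leading eigenvalues are distinct, so an off-diagonal entry of $V$ can have no lowest non-zero term in $\hbar$. Thus $V$ is diagonal and $M=UeU^{-1}=\phi\phi^*$.

Now put $N=0$ in (14), and group the terms of the determinant by their cycles. Compare with (3). By induction on $n$, the form $\hbar^n\Omega(z_1,\dots,z_n)|_{t=0}$ is the contribution of the $n$-cycles. For $n=1$ this is $\operatorname{Tr}(MA)\,dx/x$, by (12). For $n\ge2$ we get
$$\Omega|_{t=0}=(-1)^{n-1}\sum_{n\text{-cycles }\sigma}\ \prod_a\frac{\phi^*(z_a)\phi(z_{\sigma(a)})}{x_{\sigma(a)}-x_a}\,dx_a,$$
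which is (8). ∎

## 5. Existence of a solution implies (A) and (B)

In this section the curve and the shifts are arbitrary. We assume only that a solution $Z$ exists.

**Lemma 5.** *Let $h_1,\dots,h_r$ be Laurent series in $x$. Then $\sum_ih_i\rho_i$ is holomorphic at $z=0$ if and only if $h_i=O(x^{d_{i-1}+1})$ for all $i$.*

*Proof.* Write $\sum_ih_i\rho_i=h(z)\,dx/x$, so that
$$h(z)=\frac{\sum_ih_i\,(-Y(z))^{r-i}}{\prod_{z'\in\mathfrak f(z)\setminus\{z\}}(Y(z')-Y(z))}.$$
The denominator has order exactly $s(r-1)$. Put $s'=\min(r,s)$. Then $Y=O(z^{s'})$ and $d_{i-1}=\lfloor s'(i-1)/r\rfloor$. The inequality $r(d_{i-1}+1)+s'(r-i)>s(r-1)$ proves sufficiency.

Conversely, Lagrange interpolation at the points $-Y(z')$ gives
$$h_i=\sum_{z'\in\mathfrak f(z)}h(z')\,e_{i-1}\big(Y(z''):z''\in\mathfrak f(z)\setminus\{z'\}\big),\tag{17}$$
where $e_{i-1}$ is the elementary symmetric polynomial. If $h=O(z)$, this series in $x$ has order greater than $s'(i-1)$ in $z$, as required. ∎

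Let $J'=J-\omega_{0,1}$. The Wick product of the $J(z')-\omega_{0,1}(z)$ over $z'\in\mathfrak f(z)$ can be expanded in terms of $J$ or of $J'$. Divide both expansions by $\Delta_{\mathfrak f(z)}$ and subtract $\sum_iS_i\rho_i$. This gives
$$P(z):=\rho_0+\sum_{i=1}^r(H^i-S_i)\rho_i=\sum_{z\in I\subset\mathfrak f(z)}\frac{J'(I)}{\Delta_I}-\sum_{i=1}^rS_i\rho_i.\tag{18}$$
The form $\rho_0$ is holomorphic, since $rs'>s(r-1)$. Let $\Omega'$ be $\Omega$ without its term $\omega_{0,1}/\hbar$. By Lemma 5 and (3), the constraints (W) are equivalent to the statement that
$$\hbar\,\Omega'(z)+\sum_{\{z\}\subsetneq I\subset\mathfrak f(z)}\frac{1}{\Delta_I}\sum_{\pi\vdash I}\prod_{B\in\pi}\hbar^{|B|}\Omega'(B)-\sum_iS_i\rho_i\quad\text{is holomorphic at }z=0.\tag{19}$$

**Uniqueness and the genus expansion.** Take the coefficient of $\hbar^{m+1}z^{-k-1}dz$ in (19), for $k\ge1$. The first term gives $\partial_kF_m$. The other terms involve only $F_0,\dots,F_{m-1}$. So the solution is unique.

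Suppose that $\deg F_{m'}\le m'+2$ for all $m'<m$. Then, in the relevant terms of each factor $\hbar^{|B|}\Omega'(B)$, the degree in $t$ is at most the exponent of $\hbar$. Hence $\deg\partial_kF_m\le m+1$. By induction $\deg F_m\le m+2$ for all $m$, which says that $\omega_{g,n}=0$ for $g<0$. In particular, (8) is $O(\hbar^{n-2})$. This is the leading order condition in the topological type property.

**Proof of (B).** By (2), symmetric families with the projection property correspond bijectively to series $F$ of our form with $\deg F_m\le m+2$. The definition of $\xi_k$ gives $\nabla(w)\Omega(B)=\Omega(B,w)$. Applying $\nabla(w_1)\cdots\nabla(w_n)$ to (3) and setting $t=0$ therefore gives
$$\sum_g\hbar^{2g+n}\,\mathcal W_g(I;w).$$
These operations extract all Taylor coefficients in $t$. So (W) is equivalent to (4), and existence and uniqueness carry over.

Now apply the same operations to (19). Multiply by $\int_0^z\omega_{0,2}(\cdot,w_0)=\sum_kz^k\xi_k(w_0)$ and take the residue. This kills holomorphic forms and $dz/z$, and it sends $\xi_k(z)$ to $\xi_k(w_0)$. The result is (6). ∎

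**The Airy ideal.** Let $\mathcal I$ be the ideal in (A), and put $P_k=\operatorname{Res}_{z=0}z^kP(z)$ for $k\ge0$. The coefficient of each $\hbar^m\partial^\alpha$ in $H^i(x)$ or $P(z)$ has a pole of finite order. So the generators in (A) and the $P_k$ are both bounded families.

By Lemma 5 and its two linear formulas, each family consists of linear combinations of the other. Hence the $P_k$ generate $\mathcal I$. Since $H^1_0=S_1$, formula (17) with $i=1$ gives $P_0=0$. By (18),
$$P_k=\hbar(\partial_k-c_k)+O(\hbar^2)\qquad(k\ge1),$$
where only finitely many of the constants $c_k$ are non-zero.

Let $Q\in\mathcal D$ have leading term $\hbar^mQ_m$. Write $Q_m=R(t)+\sum_kR_k(\partial_k-c_k)$, where $R$ is a polynomial and the operators $R_k$ have total degree at most $m-1$. Subtracting $\hbar^mR+\hbar^{m-1}\sum_kR_kP_k$ from $Q$ leaves $O(\hbar^{m+1})$. Iterating gives
$$\mathcal D\subset\mathbb C[t][[\hbar]]+\mathcal I.$$
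The ideal $\mathcal I$ kills $Z$, and no non-zero element of $\mathbb C[t][[\hbar]]$ does. So $\mathcal I$ is the annihilator of $Z$.

Commutators lower total degree by two. Thus, for $Q,Q'\in\mathcal I$, the operator $\hbar^{-2}[Q,Q']$ lies in $\mathcal D$. It kills $Z$, so it lies in $\mathcal I$. ∎

## 6. Existence on every curve

We transport the standard solution to an arbitrary curve in three steps.

**Step 1: the coefficient $Y_s=c$.** Take the standard solution for the shifts $c^{-i}S_i(c\hbar)$, and replace $\hbar$ by $\hbar/c$. This is a solution for $Y=cz^s$ with shifts $S_i$.

**Step 2: the other coefficients of $Y$.** Put $T_k=\hbar t_k$. By Section 5, $\hbar^2F$ is a power series in $\hbar$ and the $T_k$. The translation $T_k\mapsto T_k+rY_k/k$ adds $Y_kz^k\,dx/x$ to $J$. We must check that it can be applied to $F$.

Give $z$ and $dz$ weight $-1$, give $T_k$ weight $k-s$, and give $\hbar$ weight $-rs$. We claim that *every monomial of $\hbar^2F$ has weight at most $-2s$*.

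Use the induction on $m$ provided by (19). The operator $\hbar\nabla$ has weight $s-2rs$. So the claim for lower orders gives weight at most $-s|B|$ to the relevant terms of $\hbar^{|B|}\Omega'(B)$. The terms $T_k\,d(z^k)$, $S_1dz/z$ and $\hbar^2\omega_{0,2}$ obey this bound directly. The factor $1/\Delta_I$ has weight $s(|I|-1)$. The term $S_i\rho_i$ has weight at most $-rs+s(i-1)\le-s$. Thus $\hbar\nabla(\hbar^mF_m)$ has weight at most $-s$, which is the claim at order $m$.

The variables $T_k$ with $k>s$ have positive weight. Translating them in a series whose weights are bounded above therefore gives a finite sum for each coefficient. This operation preserves the bound, and it commutes with products and derivatives. So it carries (W), written by means of (3), to the constraints for the new $Y$.

The weight bound leaves only finitely many monomials $\hbar^{2g}T_{k_1}\cdots T_{k_n}$ for each $(g,n)$. It excludes $(g,n)=(0,1)$ and $(0,2)$. After discarding terms independent of $T$, the translated $F$ therefore has the required form.

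If $s=r+1$, we must also translate $T_r$. This is harmless, because the constraint $H^1_1=\hbar\partial_r$ shows that $F$ does not depend on it.

**Step 3: the coefficients $\eta_k$ and $\beta_{kl}$.** The operator
$$G=\exp\Big(\sum_k\frac{\eta_k}k\partial_k+\frac12\sum_{k,l}\frac{\beta_{kl}}{kl}\partial_k\partial_l\Big)$$
acts on $e^{F_0}\,\mathbb C[t][[\hbar]]$, because $F_0$ is a linear polynomial. The series $GZ$ is a non-zero constant times $e^{F_0}(1+O(\hbar))$. After normalization at $t=0$, it has the required form.

Conjugation by $G$ sends $t_k$ to $t_k+\eta_k/k+\sum_l\beta_{kl}\partial_l/(kl)$. This turns $J$ into the current of the deformed curve. Moving the new derivatives to the right in (1) adds $\sum\beta_{kl}z_a^{k-1}z_b^{l-1}dz_a\,dz_b$ to $\omega_{0,2}$. So the $GH^iG^{-1}$ are the deformed operators, and $GZ$ satisfies their constraints.

Together with Section 5, this completes the proof of (A) and (B). ∎

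## 7. No other shifts are possible

There is nothing to prove for $s=1$. Let $s\ge2$, and suppose that inconsistent shifts admit a solution on the standard curve. Compare it with the solution obtained by setting the forbidden $S_i$ to zero. Let $\hbar^{2g}$ be the first order at which the two sets of shifts differ, and let $\gamma_i$ be the differences at that order.

Section 5 applies to both solutions. By (19), their correlators agree in genus less than $g$, and their forms $\omega_{g,1}$ differ by
$$\gamma=\sum_i(-1)^{i-1}\gamma_i\,z^{-s(i-1)}\,\frac{dz}z.$$
Their forms $\omega_{g,2}(z,w)$ then differ by the polar part in $z$ of
$$-\sum_{z'\in\mathfrak f(z)\setminus\{z\}}\frac{\gamma(z)\,\omega_{0,2}(z',w)+\gamma(z')\,\omega_{0,2}(z,w)}{\omega_{0,1}(z')-\omega_{0,1}(z)}.$$
Define $m_l\in\{1,\dots,r\}$ by $sm_l\equiv l\pmod r$. For $k+l=si$, the coefficient of $\xi_k(z)\xi_l(w)$ in this difference is
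$$(-1)^i\gamma_i\,\frac lr\sum_{a=1}^{r-1}\frac{\zeta^{al}+\zeta^{-as(i-1)}}{\zeta^{as}-1}=(-1)^i\gamma_i\,\frac lr\,(i-m_l).$$
Here we used $\sum_{a=1}^{r-1}\zeta^{am}/(\zeta^a-1)=(r+1)/2-m$ for $1\le m\le r$. This follows by pairing $a$ with $r-a$ when $m=1$, and then taking successive differences.

Choose $i$ with $\gamma_i\ne0$, and put $k=si-1\ge1$. Symmetry of $\omega_{g,2}$ in the indices $k$ and $1$ requires
$$i-m_1=(si-1)(i-m_k).$$
If $m_1<i$, then $m_k=i-m_1$. The equation becomes $i=sim_1$, which is impossible.

Otherwise $m_k=r+i-m_1$, and the equation becomes $r=i\,\big(1+s(r-m_1)\big)$. The second factor is a positive multiple of $r$, since $sm_1\equiv1\pmod r$. Hence $i=1$ and $r\equiv1\pmod s$. But then $S_i$ was not forbidden, a contradiction. ∎
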